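\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[lmargin=1in, rmargin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[The form-type Calabi-Yau equation]{The form-type Calabi-Yau equation: counterexamples on balanced manifolds and solutions on HKT manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

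\begin{document}
\begin{abstract}
We show that the scalar form-type Calabi-Yau equation of Fu, Wang and Wu is not solvable on general compact balanced manifolds. In every dimension $n\ge3$ we give a Chern-flat balanced metric for which it has no solution for a generic volume form. The quaternionic equation of Fu, Xu and Zhang fails in the same way. We determine exactly which background metrics have this property. In the positive direction, we solve the quaternionic equation for balanced HKT metrics with distal Obata holonomy, extending the known hyperK\"ahler case.
\end{abstract}
\maketitle

\section{Introduction}

A Hermitian metric $\omega$ on a complex manifold of dimension $n$ is balanced if $d\omega^{n-1}=0$. On a hypercomplex manifold $(M,I,J,K)$ of quaternionic dimension $n$, a hyperhermitian metric $g$ is determined by the $(2,0)$-form $\Omega=\omega_J+i\omega_K$. It is quaternionic balanced if $\p\Omega^{n-1}=0$, HKT if $\p\Omega=0$, and hyperK\"ahler if $d\Omega=0$. All manifolds below are connected.

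To construct balanced metrics with prescribed volume form, Fu, Wang and Wu \cite{FWW1,FWW2} proposed to deform $\omega_0^{n-1}$ by $i\p\bp\varphi$. The choice $\varphi=u\,\omega^{n-2}$ gives an elliptic equation for a smooth real function $u$ and a constant $b$:
\begin{equation}\label{eq:C}
\omega_u^{n-1}=\omega_0^{n-1}+i\p\bp(u\,\omega^{n-2})>0,\qquad \omega_u^n=e^{f+b}\omega^n.
\end{equation}
They solved \eqref{eq:C} for K\"ahler $\omega$ under a curvature condition. It was then solved for all K\"ahler $\omega$ by Tosatti and Weinkove \cite{TW}, for $i\p\bp\omega^{n-2}=0$ by Sz\'ekelyhidi, Tosatti and Weinkove \cite{STW}, and for $i\p\bp\omega^{n-2}\le0$ by George \cite{George}. Solvability for every $f$ on an arbitrary compact balanced manifold was conjectured; see Tosatti \cite[Section 4]{Tosatti}.

The quaternionic theory starts from the Monge-Amp\`ere equation of Alesker and Verbitsky \cite{AV10}, in which $\p_J=J^{-1}\bp J$ replaces $\bp$. That equation has been solved on flat hyperK\"ahler \cite{Alesker}, hyperK\"ahler \cite{DS} and locally conformally hyperK\"ahler manifolds \cite{GV26}; for weak solutions see \cite{GTV}. Fu, Xu and Zhang \cite{FXZ} posed the counterpart of \eqref{eq:C},
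\begin{equation}\label{eq:H}
\Omega_u^{n-1}=\Omega_0^{n-1}+\p\p_J(u\,\Omega^{n-2})>0,\qquad \Omega_u^n=e^{f+b}\Omega^n.
\end{equation}
They solved it for hyperK\"ahler $\Omega$, after the flat case was treated by Gentili and Zhang \cite{GZ}. More general equations with a hyperK\"ahler background are studied in \cite{GV24}.

Our main result is that neither equation is solvable in general.

\begin{theorem}\label{thm:main}
Let $n\ge3$.
\begin{enumerate}
\item There is a compact complex $n$-fold $M$ with holomorphically trivial canonical bundle and a Chern-flat balanced metric $\omega$ with the following property. For every Hermitian metric $\omega_0$, in particular for $\omega_0=\omega$, the set of $f$ for which \eqref{eq:C} has a solution is meagre in $C^\infty(M,\R)$. The standard balanced metric on the simply connected twistor space of a K3 surface has the same property.
\item For the Chern-flat $(M,\omega)$ in (1), consider the balanced metrics $\omega_0$ with $[\omega_0^{n-1}]=[\omega^{n-1}]$ in Bott-Chern cohomology. Outside a meagre set of such $\omega_0$, none of the metrics $\omega_u$ is Chern-Ricci flat.
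\item There is a compact hypercomplex manifold of quaternionic dimension $n$, with Obata holonomy in $SL(n,\HH)$ and a quaternionic balanced metric $\Omega$, such that for every $\Omega_0$ the set of $f$ for which \eqref{eq:H} has a solution is meagre.
\end{enumerate}
\end{theorem}

No normalization is imposed on $u$ or $b$. By Baire's theorem, there are data $f$ without a solution that are arbitrarily small in $C^\infty$.

The cause is an excess of symmetry. Let $\cN$ be the space of real functions $v$ such that
\[
i\p\bp(v\,\omega^{n-2})\in\R\,\omega_0^{n-1},\qquad\text{respectively}\qquad \p\p_J(v\,\Omega^{n-2})\in\R\,\Omega_0^{n-1}.
\]
For K\"ahler or HKT backgrounds $\cN$ consists of the constants, and the unknown $b$ compensates for this one symmetry. A second symmetry makes the problem overdetermined. This is the only way in which generic unsolvability can occur.

\begin{theorem}\label{thm:dichotomy}
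Let $M$ be compact and $n\ge3$. Fix the two metrics in \eqref{eq:C} or in \eqref{eq:H}, and let $\mathcal S\subset C^\infty(M,\R)$ be the set of $f$ for which the equation has a solution.
\begin{enumerate}
\item If $\dim\cN\ge2$, then $\mathcal S$ is meagre.
\item If $\dim\cN\le1$, then the interior of $\mathcal S$ is nonempty and dense in $\mathcal S$.
\end{enumerate}
\end{theorem}

When $\Omega$ is HKT this obstruction is absent. After rescaling $f$ and $b$, equation \eqref{eq:H} becomes \cite[Section 2]{FXZ}
\begin{equation}\label{eq:psh}
\widetilde\Omega^n=e^{f+b}\Omega^n,\qquad
\widetilde\Omega=\Omega_h+\frac1{n-1}\big(S_1(\p\p_Ju)\,\Omega-\p\p_Ju\big)>0,
\end{equation}
where $S_1$ is the trace with respect to $\Omega$ and $\Omega_h>0$ is determined by $\Omega_0$.

Let $\nabla$ be the Obata connection, the torsion-free connection preserving $I,J,K$. An HKT metric is balanced exactly when $\nabla\Omega^n=0$ \cite{Verbitsky}. We call the Obata holonomy \emph{distal} if there are $\nabla$-parallel quaternionic subbundles
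\begin{equation}\label{eq:flag}
0=E_0\subset E_1\subset\dots\subset E_s=TM
\end{equation}
such that each $E_j/E_{j-1}$ has a parallel hyperhermitian metric.

\begin{theorem}\label{thm:HKT}
Let $(M,I,J,K,g,\Omega)$ be a compact balanced HKT manifold of quaternionic dimension $n\ge2$ with distal Obata holonomy. For every hyperhermitian form $\Omega_h>0$ and every smooth $f$, equation \eqref{eq:psh} has a unique smooth solution $(u,b)$ with $\sup_Mu=0$.
\end{theorem}

\begin{corollary}\label{cor}
On such a manifold \eqref{eq:H} is solvable for all $\Omega_0$ and $f$. If $\Omega_0$ is quaternionic balanced, Gauduchon or strongly Gauduchon, then so is $\Omega_u$.
\end{corollary}

The case $s=1$ is the theorem of \cite{FXZ}. The hypothesis also holds for invariant metrics on nilmanifolds with abelian hypercomplex structure \cite{BDV}, where \eqref{eq:flag} is the ascending central series. It holds for the standard metrics on principal $T^{4k}$-bundles with instanton connection over hyperK\"ahler manifolds \cite{Swann}, where $E_1$ is the vertical bundle.

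We point out the limits of these results. The data without a solution come from a category argument and are not explicit. Theorem \ref{thm:main} concerns the scalar equations, and does not obstruct solutions with a general potential $\varphi$. We do not settle \eqref{eq:psh} for arbitrary HKT metrics, nor the Alesker-Verbitsky conjecture.

For $n=3$ the Chern-flat example is Nakamura's manifold \cite{Nakamura}. The functions we use on twistor spaces occur, for another purpose, in the work of Fei, Huang and Picard \cite{FHP}. The category argument is a version of Smale's \cite{Smale}. In the estimates we divide the test quantity by $u+\mathrm{const}$, as in \cite{GV26}.

Section \ref{sec:pre} fixes notation. Theorem \ref{thm:dichotomy} is proved in Section \ref{sec:sym}, and Sections \ref{sec:ex} and \ref{sec:ric} contain the counterexamples. Section \ref{sec:str} describes balanced HKT metrics with distal holonomy. This description gives the $C^1$ and $C^2$ estimates of Sections \ref{sec:C1} and \ref{sec:C2}. The proofs are completed in Section \ref{sec:end}.

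\section{Preliminaries and notation}\label{sec:pre}

We treat \eqref{eq:C} and \eqref{eq:H} together. The star operator of the background metric identifies real $(n-1,n-1)$-forms with Hermitian endomorphisms. In the quaternionic case it identifies $J$-real $(2n-2,0)$-forms with hyperhermitian endomorphisms \cite[Section 2]{FXZ}. Both equations then read
\begin{equation}\label{eq:A}
\log\det A_u=(n-1)(f+b),\qquad A_u=A_0+\cD u>0.
\end{equation}
Here $\cD u$ corresponds to $i\p\bp(u\omega^{n-2})$ or to $\p\p_J(u\Omega^{n-2})$. Over $\HH$, $\det$ is the Moore determinant and $\tr$ is the real part of the trace. Up to a nonzero constant, the principal symbol of $\cD$ is
\begin{equation}\label{eq:symbol}
\sigma(\xi)=|\xi|^2\,\mathrm{Id}-\xi\xi^*,
\end{equation}
where a real covector $\xi$ is viewed as an element of $\CC^n$ or $\HH^n$. The matrices $\sigma(\xi)$ span all Hermitian matrices, because $X\mapsto(\tr X)\mathrm{Id}-X$ is invertible.

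We call $u$ admissible if $A_u>0$. The linearization $L_uv=\tr(A_u^{-1}\cD v)$ is then a scalar elliptic operator of index zero. In particular $\cN=\{v:\cD v\in\R A_0\}$ is finite dimensional.

\begin{lemma}\label{lem:sard}
Let $X,Y$ be separable Hilbert spaces, and let $\cT$ be a separable Fr\'echet space continuously included in a Banach space $\widehat\cT$. Let $G$ be a smooth map from an open subset of $\widehat\cT\times X$ to $Y$ such that $\p_xG$ is Fredholm of negative index. Call a zero $(t,x)\in\cT\times X$ of $G$ regular if $dG(\cT\times X)=Y$ there. Then the parameters $t$ that occur in regular zeros form a meagre subset of $\cT$.
\end{lemma}

\begin{proof}
Near a regular zero, Lyapunov-Schmidt reduction replaces $G=0$ by a smooth equation $\kappa(t,\xi)=0$, with $\xi\in\R^d$, $\kappa\in\R^r$ and $d<r$. By regularity there is an $r$-dimensional subspace $E\subset\cT$ on which $\p_t\kappa$ is bijective. This persists on $\mathcal U\times B$, for a closed neighbourhood $\mathcal U$ in $\cT$ and a closed ball $B\subset\R^d$.

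Let $S\subset\mathcal U$ be the projection of the zero set in $\mathcal U\times B$. It is closed, since $B$ is compact. Over each slice $t+E$ the zero set lies in a $d$-dimensional manifold, so $S\cap(t+E)$ is null in $t+E$. Hence $S$ is nowhere dense. Countably many such neighbourhoods cover all regular zeros.
\end{proof}

Now let $M$ be hypercomplex, and let $R$ be the curvature of $\nabla$. We call a tensor invariant if $I,J,K$ preserve it, and write $\Pi$ for the average of a symmetric form over $1,I,J,K$. Under the correspondence between $J$-real $(2,0)$-forms and invariant symmetric forms, $\p\p_Ju$ is a fixed positive multiple of $\Pi\nabla^2u$. Every HKT metric is locally of this form \cite{BS,AV06}.

\begin{lemma}\label{lem:comm}
Let $a=\sum_i x_i\otimes x_i$ be invariant, and let $H=\nabla^2u$. For all vectors $v,x,y$,
\begin{gather}
\sum_iR(v,x_i)x_i=0,\qquad \sum_i(\nabla_yR)(v,x_i)x_i=0,\label{eq:R}\\
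\nabla_vH(x,y)=\nabla_xH(v,y)-du(R(v,x)y),\label{eq:c3}\\
\sum_i\nabla^2_{v,v}H(x_i,x_i)=\sum_i\Big(\nabla^2_{x_i,x_i}H(v,v)-2H(x_i,R(v,x_i)v)-du\big((\nabla_{x_i}R)(v,x_i)v\big)\Big).\label{eq:c4}
\end{gather}
\end{lemma}

\begin{proof}
The $2$-form $R$ is of type $(1,1)$ for each of $I,J,K$; see for instance \cite{Soldatenkov}. Let $U,V,W$ be of type $(1,0)$ for $I$. Then $R(JU,V)=R(JV,U)$, and the Bianchi identity shows that $R(JU,V)W$ is symmetric in $V,W$. So it is totally symmetric.

The complexified space of invariant symmetric $2$-vectors is spanned by the tensors $V\odot JW-W\odot JV$. For such a tensor and $v=U$, the first sum in \eqref{eq:R} is a multiple of $R(JV,U)W-R(JW,U)V=0$. Conjugation handles $v$ of type $(0,1)$. The second identity follows because the invariant tensors form a parallel subbundle.

Equation \eqref{eq:c3} is the Ricci identity. Three applications of the Ricci identity give
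\[
\begin{split}
\nabla^2_{v,v}H(x,x)={}&\nabla^2_{x,x}H(v,v)-2H(v,R(v,x)x)-2H(x,R(v,x)v)\\
&-du\big((\nabla_vR)(v,x)x\big)-du\big((\nabla_xR)(v,x)v\big).
\end{split}
\]
Summing over $x=x_i$ and using \eqref{eq:R} gives \eqref{eq:c4}.
\end{proof}

\section{Symmetries of the Equation}\label{sec:sym}

We use Sobolev spaces $W^{l,2}$ with $l$ large. Solutions of \eqref{eq:A} in $W^{l+2,2}$ with smooth data are smooth.

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}(1)]
Adding an element of $\ker\cD$ to $u$ does not change $A_u$. So we may require $u$ to be $L^2$-orthogonal to $\ker\cD$.

If $\cN\ne\ker\cD$, there is $v_0\perp\ker\cD$ with $\cD v_0=A_0$. For $t>0$, replacing $u$ by $tu+(t-1)v_0$ multiplies $A_u$ by $t$, which only changes $b$. In this case we may also require $\int_M\tr\cD u=0$. This is an independent linear condition, since $v_0$ violates it.

In both cases, every $f\in\mathcal S$ has a solution in a fixed closed subspace $X_0\subset W^{l+2,2}$ of codimension $\dim\cN$. Consider
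\[
G(f,(u,b))=\log\det A_u-(n-1)(f+b)\in W^{l,2},\qquad (u,b)\in X_0\times\R.
\]
Its derivative in $(u,b)$ has index $1-\dim\cN<0$. The image of this derivative is closed and of finite codimension, and $C^\infty$ is dense in $W^{l,2}$. So all zeros are regular for $\cT=C^\infty(M,\R)$, and Lemma \ref{lem:sard} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}(2)]
For smooth admissible $u$ put
\[
N_u=\{v:L_uv\text{ is constant}\},\qquad C_u=\Big\{\mu:L_u^*\mu=0,\ \int_M\mu=0\Big\}.
\]
Then $\dim N_u=\dim C_u+1$. If $C_u=0$, the implicit function theorem shows that the data $f$ solved by $u$ are interior points of $\mathcal S$. It is therefore enough to prove that such $u$ are dense among admissible functions.

Suppose they are not. By upper semicontinuity, $\dim C_u$ is a positive constant on some nonempty open set $\mathcal U$ of admissible functions. At a given point $\cD u$ can be prescribed freely. Since $n\ge3$, Baire's theorem gives $u\in\mathcal U$ such that $A_u$ has at least three distinct eigenvalues at each point of a countable dense subset of $M$.

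Fix $v\in N_u$ and $0\ne\mu\in C_u$, and write $P=A_u^{-1}$ and $V=\cD v$. Given a smooth function $w$, put $W=\cD w$. Let $v_t,\mu_t$ be the $L^2$-projections of $v,\mu$ to $N_{u+tw}$ and $C_{u+tw}$. They are smooth in $t$ because the dimensions are constant. Differentiating at $t=0$ gives
\begin{equation}\label{eq:var}
L_u\dot v=\tr(PWPV)+\mathrm{const},\qquad L_u^*\dot\mu=\cD^*(\mu PWP).
\end{equation}
Pair the first equation with $\mu$. As $w$ is arbitrary, we get $\cD^*(\mu PVP)=0$. The same argument applies at every point of $\mathcal U$, so we may differentiate this identity as well:
\begin{equation}\label{eq:var2}
\cD^*\big(\dot\mu\,PVP+\mu P(\cD\dot v)P-\mu PWPVP-\mu PVPWP\big)=0.
\end{equation}
By \eqref{eq:var}, the maps $w\mapsto\dot v$ and $w\mapsto\dot\mu$ are pseudodifferential operators of orders $0$ and $2$. With the normalization \eqref{eq:symbol}, their principal symbols are
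\[
\frac{\tr(P\sigma PV)}{\tr(P\sigma)}\qquad\text{and}\qquad\mu\,\frac{\tr(P\sigma P\sigma)}{\tr(P\sigma)}.
\]
The left side of \eqref{eq:var2} is thus an operator of order four in $w$. Its symbol must vanish. Wherever $\mu\ne0$, this is the polynomial identity in $\xi$
\begin{equation}\label{eq:poly}
\tr(P\sigma P\sigma)\,\tr(P\sigma PV)=\tr(P\sigma)\,\tr(P\sigma P\sigma PV).
\end{equation}

The quadratic form $q=\tr(P\sigma)=|\xi|^2\tr P-\langle P\xi,\xi\rangle$ is positive definite, hence irreducible over $\R$. Modulo $q$,
\[
\tr(P\sigma P\sigma)\equiv|\xi|^2\Big(\big(\tr P^2+(\tr P)^2\big)|\xi|^2-2\langle P^2\xi,\xi\rangle\Big).
\]
Where $P$ has three distinct eigenvalues, $\mathrm{Id},P,P^2$ are linearly independent, so $q$ divides neither factor. By \eqref{eq:poly}, $\tr(\sigma PVP)$ is then a multiple of $\tr(\sigma P)$. Since the $\sigma(\xi)$ span, $V=cA_u$ at such a point.

The open set $\{\mu\ne0\}$ is dense by unique continuation \cite{Aronszajn}. So $V=cA_u$ on all of $M$, and $c=L_uv/n$ is constant. Thus $\cD(v-cu)=cA_0$. The linear map $v\mapsto v-cu$ from $N_u$ to $\cN$ is injective, since $v=cu$ forces $cA_0=0$. Hence $\dim\cN\ge\dim N_u\ge2$, a contradiction.
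\end{proof}

\section{Examples}\label{sec:ex}

In each example $\dim\ker\cD\ge2$. Therefore $\dim\cN\ge2$ for every choice of $\omega_0$ or $\Omega_0$.

\subsection{Twistor spaces}\label{ex:twistor}
Let $X$ be a K3 surface with hyperK\"ahler forms $\omega_1,\omega_2,\omega_3$, and let $M=X\times S^2$ be its twistor space. Write $x=(x_1,x_2,x_3)\in S^2$ and
\[
\omega=\omega_x+\omega_{S^2},\qquad \omega_x=\sum_jx_j\omega_j.
\]
The form $\omega^2=2\,\mathrm{vol}_X+2\,\omega_x\wedge\omega_{S^2}$ is closed, so $\omega$ is balanced.

The pullback of $\omega_j$ to $M$ is closed and its $(1,1)$-part is $x_j\omega_x$. The $(1,1)$-part of a closed $2$-form is $\p\bp$-closed, and $x_j\omega_{S^2}$ is closed. Hence
\[
\p\bp(x_j\omega)=0,\qquad j=1,2,3.
\]

\subsection{Chern-flat manifolds}\label{ex:flat}
Write $n=2m+1$ or $n=2m+2$ with $m\ge1$. On $\CC^n$ take coordinates $z,p_1,q_1,\dots,p_m,q_m$, and one more coordinate $w$ if $n$ is even. Consider the holomorphic coframe
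\begin{equation}\label{eq:coframe}
dz,\qquad \alpha_j=e^zdp_j,\qquad \beta_j=e^{-z}dq_j,\qquad \gamma=dw+\tfrac12(p_1dq_1-q_1dp_1),
\end{equation}
where $\gamma$ is omitted for odd $n$. Then
\[
d\alpha_j=dz\wedge\alpha_j,\qquad d\beta_j=-dz\wedge\beta_j,\qquad d\gamma=\alpha_1\wedge\beta_1.
\]

Diagonalizing an element of $SL(2,\Z)$ of trace $3$ gives $a>0$ and a lattice $\Gamma_0\subset\R^2$ of covolume one that is preserved by $\mathrm{diag}(e^{-a},e^a)$. Let $\Gamma$ be the group generated by the following maps:
\begin{itemize}
\item $z\mapsto z+2\pi i$, and $(z,p,q,w)\mapsto(z+a,e^{-a}p,e^aq,w)$;
\item translations of one pair $(p_j,q_j)$ by $(r,s)\in\Gamma_0+i\Gamma_0$, accompanied for $j=1$ by $w\mapsto w-\frac12(rq_1-sp_1)$;
\item translations of $w$ by $\frac12\Z[i]$.
\end{itemize}
The quotient $M=\CC^n/\Gamma$ is a compact manifold. It fibres over an elliptic curve, with a torus or a nilmanifold as fibre. The coframe \eqref{eq:coframe} descends to $M$ and trivializes its canonical bundle.

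Let $\omega$ be the metric for which this coframe is unitary. It is Chern-flat and real analytic. It is balanced because every product of $n-1$ of the forms \eqref{eq:coframe} is closed.

\begin{lemma}\label{lem:flat}
The function $v=e^{z-\bar z}$ on $M$ satisfies $\p\bp(v\,\omega^{n-2})=0$.
\end{lemma}

\begin{proof}
Up to a constant, $\omega^{n-2}=\sum_\theta\theta\wedge\bar\theta$, where $\theta$ runs over the products of all but two of the forms \eqref{eq:coframe}. With a sign depending only on $n$,
\[
\p\bp(v\,\theta\wedge\bar\theta)=\pm\,d(e^z\theta)\wedge\overline{d(e^{-z}\theta)}.
\]
If $\theta$ omits $dz$ and $\alpha_j$, then $d(e^z\theta)=0$. If it omits $dz$ and $\beta_j$, then $d(e^{-z}\theta)=0$. If it contains $dz$, both factors vanish, unless $n$ is even and $\theta$ omits $\alpha_1$ and $\beta_1$. This proves the lemma for odd $n$.

For even $n$ two terms remain. Let $\nu$ be the product of all the forms except $\gamma$. If $\theta$ omits $\alpha_1,\beta_1$, order it so that $d\theta=\nu$. Then $d(e^{\pm z}\theta)=e^{\pm z}\nu$. If $\theta$ omits $dz,\gamma$, order it so that $dz\wedge\theta=\nu$. Then $d(e^{\pm z}\theta)=\pm e^{\pm z}\nu$. The two products are $v\,\nu\wedge\bar\nu$ and $-v\,\nu\wedge\bar\nu$, and they cancel.
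\end{proof}

The real and imaginary parts of $v$ are independent elements of $\ker\cD$.

\subsection{Hypercomplex manifolds}\label{ex:quat}
Take coordinates $(x,q_1,\dots,q_{n-1})$ on $\HH^n$, and let $x_0,\dots,x_3$ be the real components of $x$. Choose linear forms $\ell_1,\dots,\ell_{n-1}$ in $(x_1,x_2,x_3)$ as follows. If $n$ is odd, they consist of pairs $\pm x_1$. If $n$ is even, they consist of such pairs and of three unit forms in $(x_2,x_3)$ with sum zero. In both cases $|\ell_j|=1$ and $\sum_j\ell_j=0$.

There are lattices $\Gamma_1\subset\R^3$ and $\Gamma_2\subset\R^{n-1}$ such that $\mathrm{diag}(e^{-\ell_j(y)})$ preserves $\Gamma_2$ for all $y\in\Gamma_1$. Indeed, take for $\Gamma_2$ the sum of the integers of a fixed real quadratic field for each pair, and of a totally real cubic field for the triple. Dirichlet's theorem, applied to totally positive units, gives $\Gamma_1$.

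Let $M$ be the quotient of $\HH^n$ by the translations of $q$ in $\Gamma_2\otimes\Z^4$ and by the maps
\[
(x,q_j)\mapsto(x+y,\,e^{-\ell_j(y)}q_j),\qquad y\in\pi\Z\times\Gamma_1.
\]
It is compact and hypercomplex. Its Obata holonomy lies in $SL(n,\HH)$ because $\sum\ell_j=0$. Let $\Theta_0,\dots,\Theta_{n-1}$ be the standard $(2,0)$-forms of the $n$ factors $\HH$, and put
\[
\Omega=\Theta_0+\sum_{j\ge1}e^{2\ell_j}\Theta_j.
\]
For a function $\psi(x)$ we have $\p\psi\wedge\Theta_0=0$, and $\p\p_J\psi$ is a constant multiple of $(\Delta\psi)\Theta_0$. So only the terms without $\Theta_0$ matter when we differentiate powers of $\Omega$.

In $\Omega^{n-1}$ the only such term has constant coefficient, so $\p\Omega^{n-1}=0$. In $\Omega^{n-2}$ these terms are constant multiples of $e^{-2\ell_j}\prod_{i\ne0,j}\Theta_i$. The functions $e^{2ix_0-2\ell_j}$ are harmonic on $\R^4$. Hence $\cos2x_0$ and $\sin2x_0$ lie in $\ker\cD$.

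\section{The Ricci-flat Case}\label{sec:ric}

Let $(M,\omega)$ be as in Section \ref{ex:flat}. Let $\cT$ be the space of forms $i\p\bp\varphi$, with $\varphi$ a smooth real $(n-2,n-2)$-form. By Bott-Chern Hodge theory $\cT$ is closed, hence a Fr\'echet space.

\begin{proposition}\label{prop:ric}
The set of $t\in\cT$ for which $\omega^{n-1}+t+i\p\bp(u\omega^{n-2})=\eta^{n-1}$, with $u$ smooth and $\eta$ a Chern-Ricci flat metric, is meagre.
\end{proposition}

\begin{proof}
The metric $\eta$ is Chern-Ricci flat exactly when $\eta^n=e^b\omega^n$ for a constant $b$. Consider $G(t,(u,b))=\log(\eta^n/\omega^n)-b$, with $u\perp\ker\cD$. Its derivative in $(u,b)$ has negative index by Lemma \ref{lem:flat}. By Lemma \ref{lem:sard}, it remains to treat the zeros that are not regular.

At such a zero the image of $dG$ is annihilated by a nonzero function $\mu$, which is smooth by ellipticity. The derivative of $G$ in the direction $i\p\bp\varphi$ is $\frac n{n-1}\,\eta\wedge i\p\bp\varphi/\eta^n$. Therefore
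\begin{equation}\label{eq:over}
\eta^n=e^b\omega^n,\qquad d\eta^{n-1}=0,\qquad \p\bp(\mu\eta)=0.
\end{equation}

Where $\mu\ne0$, this system for $(\eta,\mu)$ has injective symbol. To see this, take $\eta_{j\bar k}=\delta_{jk}$ at a point and a real covector with $(1,0)$-part $dz_1$. Let $(\dot\eta,\dot\mu)$ be in the kernel of the symbol. The three equations give in turn
\[
\tr\dot\eta=0,\qquad \dot\eta_{j\bar1}=0\ \ (j\ge1),\qquad \dot\mu\,\delta_{jk}+\mu\,\dot\eta_{j\bar k}=0\ \ (j,k\ge2).
\]
The trace of the last equation gives $\dot\mu=0$, and then $\dot\eta=0$.

Differentiate the equations \eqref{eq:over} until all have order two, and apply the transpose of their principal part. The result is a determined elliptic system with analytic dependence on all its variables. Smooth solutions of such systems are analytic \cite{Morrey}. So $\eta$ is real analytic on $\{\mu\ne0\}$.

Fix a countable dense set of points $p$, with holomorphic coordinates at each. Let $\mathcal J_k$ be the space of $k$-jets at $p$ of the forms $i\p\bp(u\omega^{n-2})$. Let $B_{k,N}$ be the compact set of $k$-jets whose derivatives of each order $j\le k$ are bounded by $N^{j+1}j!$. We have shown that $t$ belongs to one of the countably many closed sets
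\[
Z_{p,N}=\{t\in\cT:\ j^k_pt\in B_{k,N}+\mathcal J_k\text{ for all }k\}.
\]

Suppose $Z_{p,N}$ contains a $C^r$-ball of $\cT$. If $\varphi$ vanishes at $p$ to order $r+3$, a cutoff makes it arbitrarily small in $C^{r+2}$ without changing its jets at $p$. So the $k$-jets of $i\p\bp\varphi$, for all such $\varphi$, form a linear space within bounded distance of $\mathcal J_k$. This space must be contained in $\mathcal J_k$.

Write $e_l=i\,dz_l\wedge d\bar z_l$ and take $\varphi=\psi_2\prod_{l\ne1,2}e_l+\psi_3\prod_{l\ne1,3}e_l$. For $j=2,3$, the coefficient of $\prod_{l\ne j}e_l$ in $i\p\bp\varphi$ is $(\psi_j)_{1\bar1}$. The operator $\p_1\p_{\bar1}$ maps the homogeneous polynomials of each degree $j+2$ onto those of degree $j$. Hence, with $C_r$ independent of $k$,
\[
2\binom{k+2n}{2n}-C_r\le\dim\mathcal J_k\le\binom{k+2+2n}{2n}.
\]
This fails for large $k$. So every $Z_{p,N}$ is nowhere dense.
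\end{proof}

\section{Structure of Balanced HKT Metrics}\label{sec:str}

In this section and the next two, $(M,g)$ is as in Theorem \ref{thm:HKT}. Put $V_j=E_j\cap E_{j-1}^\perp\cong E_j/E_{j-1}$. Let $D$ be the direct sum of the connections that $\nabla$ induces on the $V_j$, and put $\tau=\nabla-D$.

\begin{proposition}\label{prop:str}
The connection $D$ preserves $g,I,J,K$. For $v\in E_j$ and any $x\in TM$,
\begin{equation}\label{eq:nil}
\tau_xv\in E_{j-1},\qquad \tau_vx\in E_{j-1}.
\end{equation}
\end{proposition}

\begin{proof}
By construction $D$ preserves $I,J,K$ and the first inclusion holds. Let $g_j=\sum_{i>j}g|_{V_i}$. We regard it both as a form on $TM$ with kernel $E_j$ and as a metric on $TM/E_j$. We prove by induction that
\begin{enumerate}
\item the volume form of $g_j$ on $TM/E_j$ is parallel;
\item the $(2,0)$-form of $g_j$ is $\p$-closed;
\item $\nabla_vg_j=0$ for $v\in E_j$.
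\end{enumerate}
For $j=0$ this is the assumption that $g$ is balanced HKT.

Assume these properties for $X=g_{j-1}$. Both $g$ and $g+X$ are HKT, so locally $X=\Pi\nabla^2\psi$. Let $x_i$ be a $g$-orthonormal basis of $TM$. Let $v_k$ be a basis of $V_j$ that is orthonormal for the given parallel metric on $E_j/E_{j-1}$. Apply \eqref{eq:c4} to $\psi$ and sum over $v=v_k$. The curvature terms vanish by \eqref{eq:R}, and we get
\[
\sum_{i,k}\nabla^2_{x_i,x_i}X(v_k,v_k)=\sum_{i,k}\nabla^2_{v_k,v_k}X(x_i,x_i).
\]
The left side is $\tr_g\nabla^2w$ for the global function $w=\sum_kX(v_k,v_k)$. Differentiating property (1) twice shows that the right side is $\sum_k|\nabla_{v_k}X|_X^2$. By the strong maximum principle $w$ is constant. Together with (3) this gives
\begin{equation}\label{eq:basic}
\nabla_vg_{j-1}=0\qquad\text{for all }v\in E_j.
\end{equation}

Let $\Omega_X$ be the $(2,0)$-form of $X$. Property (2) says that the cyclic sum of $(\nabla_Z\Omega_X)(V,W)$ vanishes on $(1,0)$-vectors. For $V,W$ in $E_j\otimes\CC$, two of its terms vanish by \eqref{eq:basic}, and so does the third. By conjugation, $X$ restricts to a parallel metric on $E_j/E_{j-1}$. Thus $D$ preserves $g|_{V_j}$, and (1) holds for $g_j$.

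Property (3) for $g_j$ follows from \eqref{eq:basic}, since $g_j$ is the quotient of $X$ by a parallel subbundle. Hence $\nabla g_j$ vanishes if any of its three arguments lies in $E_j$. On $E_j^\perp$ it agrees with $\nabla X$, because $E_j^\perp$ lies in the kernel of $X-g_j$. This proves (2) and completes the induction.

Finally let $v\in E_j$. Both $D_v$ and $\nabla_v$ preserve $g_{j-1}$. So $\tau_v$ acts on $TM/E_{j-1}$ as a skew-adjoint nilpotent operator, which must be zero.
\end{proof}

For $0<\eps\le1$ define a $D$-parallel metric by
\[
h=\sum_j\eps^{-2j}g|_{V_j}.
\]
An endomorphism $S$ with $SE_j\subset E_{j-1}$ for all $j$ satisfies $|S|_h\le C\eps|S|_g$. This applies to both maps in \eqref{eq:nil}, and to the covariant derivatives of $\tau$. So, with $C$ independent of $\eps$,
\begin{equation}\label{eq:small}
|\nabla_xh|_h\le C\eps|x|_g,\qquad |\nabla^2_{x,x}h|_h\le C\eps|x|_g^2,\qquad |\tau_vx|_h\le C\eps|v|_h|x|_g.
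\end{equation}
The first two bounds also hold for the dual metric, which we again denote by $h$.

\section{\texorpdfstring{$C^1$}{C1} Estimate}\label{sec:C1}

Let $(u,b)$ solve \eqref{eq:psh} with $\sup_Mu=0$. Evaluating the equation at the extrema of $u$ bounds $b$. By \cite[Theorem 3.1]{FXZ}, which holds on every compact hyperhermitian manifold, $\sup_M|u|$ is bounded in terms of $\Omega$, $\Omega_h$ and $f$.

After multiplying $u$ by a fixed positive constant, we write the equation as
\begin{equation}\label{eq:real}
\log\det\nolimits_g\tilde g=4(f+b),\qquad \tilde g=\chi+\frac1{n-1}\Big(\frac14(\tr_gH)g-\Pi H\Big),\qquad H=\nabla^2u.
\end{equation}
Here $\chi$ is the metric of $\Omega_h$, and traces and determinants are real. Put $U=u+1+\sup_M|u|$, so that $1\le U\le C$. The constants $c,C>0$ below are independent of $\eps$, while $C_\eps$ may depend on it.

Let $\cF=\tr_{\tilde g}g$. The linearized operator is $L=\sum_i\nabla^2_{x_i,x_i}$, where
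\[
a=\sum_ix_i\otimes x_i=\frac1{n-1}\Big(\frac14\cF g^{-1}-\tilde g^{-1}\Big)
\]
is invariant and positive definite. We have
\begin{equation}\label{eq:Lu}
\sum_i|x_i|_g^2=\cF\ge c,\qquad LU=4n-\tr_{\tilde g}\chi\le4n-c\cF.
\end{equation}
By \eqref{eq:real}, at a point where $\cF$ is bounded, $\tilde g$ and $a^{-1}$ are uniformly equivalent to $g$.

Since $D$ preserves $g$ and $\Pi$, differentiating \eqref{eq:real} and using the concavity of $\log\det$ gives
\begin{equation}\label{eq:diff}
\Big|\sum_iD_vH(x_i,x_i)\Big|\le C\cF|v|_g,\qquad \sum_iD^2_{v,v}H(x_i,x_i)\ge-C\cF|v|_g^2.
\end{equation}
The two derivatives of $H$ are related by
\begin{equation}\label{eq:DH}
D_vH(x,y)=\nabla_vH(x,y)+H(\tau_vx,y)+H(x,\tau_vy).
\end{equation}

\begin{lemma}\label{lem:beta}
Let $\beta=|du|_h^2$ and $\cG=\sum_i|H(x_i,\cdot)|_h^2$. Then
\[
L\beta\ge\cG-C\eps\cF\beta-C_\eps\cF.
\]
\end{lemma}

\begin{proof}
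Let $v$ be the $h$-dual of $du$. By \eqref{eq:small},
\[
L\beta\ge2\cG+2\sum_i\nabla_{x_i}H(v,x_i)-C\eps\sqrt{\beta\cF\cG}-C\eps\cF\beta.
\]
By \eqref{eq:R}, \eqref{eq:c3} and \eqref{eq:DH}, the remaining sum equals
\[
\sum_iD_vH(x_i,x_i)-2\sum_iH(\tau_vx_i,x_i).
\]
By \eqref{eq:diff} and \eqref{eq:small} this is at least $-C\cF\sqrt\beta-C\eps\sqrt{\beta\cF\cG}$. Young's inequality gives the lemma.
\end{proof}

\begin{theorem}\label{thm:C1}
We have $|du|_g\le C$, with $C$ depending only on the fixed data and $f$.
\end{theorem}

\begin{proof}
Let $\Lambda=\max_M\beta/U$. At a maximum point $d\beta=\Lambda\,du$ and $L\beta\le\Lambda LU$. By Lemma \ref{lem:beta} and \eqref{eq:Lu},
\[
\cG+(c-C\eps)\Lambda\cF-C_\eps\cF\le4n\Lambda.
\]
Fix $\eps$ with $C\eps\le c/2$. We may assume that $\Lambda$ is large, and then $\cF\le C$ and $\cG\le4n\Lambda$ at this point. Hence $a$ is uniformly positive there and $|H|_g\le C_\eps\sqrt\Lambda$. It follows that
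\[
\Lambda|du|_g=|d\beta|_g\le C_\eps\big(|H|_g\sqrt\beta+\beta\big)\le C_\eps\Lambda.
\]
So $|du|_g$ is bounded at the maximum point, and therefore $\Lambda$ is bounded.
\end{proof}

\section{\texorpdfstring{$C^2$}{C2} Estimate}\label{sec:C2}

\begin{theorem}\label{thm:C2}
We have $|\nabla^2u|_g\le C$, with $C$ depending only on the fixed data and $f$.
\end{theorem}

\begin{proof}
We choose $\eps$ anew and let the constants depend on Theorem \ref{thm:C1}. Note that $\beta\le|du|_g^2\le C$ for every $\eps$. Let $\lambda$ be the largest eigenvalue of $H$ with respect to $h$. Since $\tr_gH=\tr_g\tilde g-\tr_g\chi\ge-C$, it is enough to bound
\[
\Lambda=\max_M\frac{\lambda+\beta}{U}
\]
from above. Assume $\Lambda\ge1$. Let $p$ be a maximum point, and let $v$ be an $h$-unit eigenvector for $\lambda(p)$. Extend $v$ to a local vector field $V$ such that
\[
\nabla_xV=\tau_vx,\qquad \nabla^2_{x,x}V=0\qquad\text{at }p\text{, for all }x.
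\]
At $p$ we then have
\begin{equation}\label{eq:LH}
L\big(H(V,V)\big)=\sum_i\Big(\nabla^2_{x_i,x_i}H(v,v)+4\nabla_{x_i}H(v,\tau_vx_i)+2H(\tau_vx_i,\tau_vx_i)\Big).
\end{equation}

This extension is chosen to match the second derivative of the equation. Indeed, differentiating \eqref{eq:DH} gives
\[
\begin{split}
D^2_{v,v}H(x,x)={}&\nabla^2_{v,v}H(x,x)+4\nabla_vH(x,\tau_vx)+2H(\tau_vx,\tau_vx)\\
&+2H\big((\nabla_v\tau)_vx+\tau_v^2x,\,x\big)+D_{\tau_vv}H(x,x).
\end{split}
\]
Sum over $x=x_i$. By \eqref{eq:c3} and \eqref{eq:c4}, the first line differs from \eqref{eq:LH} by at most $C_\eps(\cF+\sqrt{\cF\cG})$. Here we use that every error term containing $H$ has some $x_i$ as an argument of $H$. The second line obeys the same bound, by the first inequality in \eqref{eq:diff}. The second inequality in \eqref{eq:diff} now gives
\begin{equation}\label{eq:lower}
L\big(H(V,V)\big)\ge-C_\eps\big(\cF+\sqrt{\cF\cG}\big).
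\end{equation}

Put $\phi=\Lambda U-\beta$ and $N=h(V,V)$. Near $p$ we have $H(V,V)\le\phi N$, with equality at $p$. So at $p$
\[
L\big(H(V,V)\big)\le L\phi+\phi LN+2\sum_idN(x_i)\,d\phi(x_i).
\]
By \eqref{eq:small}, $|dN(x)|\le C\eps|x|_g$ and $|LN|\le C\eps\cF$. Also $|\phi|\le C\Lambda$ and
\[
|d\phi(x)|\le C\Lambda|x|_g+C|H(x,\cdot)|_h.
\]
With \eqref{eq:Lu} and Lemma \ref{lem:beta}, these bounds give
\[
L\big(H(V,V)\big)\le\Lambda(4n-c\cF)-\cG+C\eps\Lambda\cF+C_\eps\big(\cF+\sqrt{\cF\cG}\big).
\]
Comparing with \eqref{eq:lower}, we obtain
\[
\tfrac12\cG+(c-C\eps)\Lambda\cF-C_\eps\cF\le4n\Lambda.
\]
Fix $\eps$ with $C\eps\le c/2$. If $\Lambda$ is large, then $\cF(p)\le C$ and $\cG(p)\le8n\Lambda$. Hence $|H|_g^2\le C_\eps\Lambda$ at $p$. On the other hand $\Lambda\le\lambda(p)+\beta(p)\le|H|_g(p)+C$. This bounds $\Lambda$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:end}

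\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Theorem \ref{thm:dichotomy}(1), applied to the examples of Sections \ref{ex:twistor} and \ref{ex:flat}. Part (3) follows in the same way from Section \ref{ex:quat}. For part (2), the metrics $\omega_0$ correspond to the nonempty open set of $t\in\cT$ with $\omega^{n-1}+t>0$, and Proposition \ref{prop:ric} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HKT}]
Let $f_0=\log(\Omega_h^n/\Omega^n)$, and consider \eqref{eq:psh} with data $tf+(1-t)f_0$ for $t\in[0,1]$. At $t=0$ it is solved by $(u,b)=(0,0)$.

The operator $L$ has index zero and no term of order zero. By the maximum principle its kernel consists of the constants, and $1$ is not in its image. So $(v,\dot b)\mapsto Lv-4\dot b$ is surjective, and the set of solvable $t$ is open.

The estimates of Sections \ref{sec:C1} and \ref{sec:C2} are uniform in $t$. They make the concave equation \eqref{eq:real} uniformly elliptic. The Evans-Krylov theorem and Schauder estimates then bound all derivatives of $u$. So the set of solvable $t$ is closed, and it contains $1$.

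Given two solutions, comparison at the extrema of their difference shows that the constants $b$ agree. The difference then solves a linear elliptic equation without a term of order zero, so it is constant. The normalization makes it zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\Omega$ is HKT, \eqref{eq:H} is equivalent to an equation of the form \eqref{eq:psh}, which Theorem \ref{thm:HKT} solves. The three conditions on a metric depend only on $\p$ of its $(n-1)$-st power, and $\p\Omega_u^{n-1}=\p\Omega_0^{n-1}$.
\end{proof}

\end{document}
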